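\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A one-page proof of Folkman's colouring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Folkman proved that a graph is $(k+2)$-colourable if every set $X$ of its vertices contains an independent set of size at least $(|X|-k)/2$. We give a self-contained one-page proof. The new step is a counting argument showing that such a graph has a vertex of degree at most $k+1$ or an induced even cycle. We delete the vertex, or fold the cycle onto an edge, and apply induction.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $k$ is a non-negative integer. A graph $G$ is \emph{$k$-near-bipartite} if
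\begin{equation}\label{eq:hyp}
\text{every $X\subseteq V(G)$ contains an independent set $I$ with } 2|I|\ge |X|-k. \tag{$*$}
\end{equation}
In 1969, answering a question of Erd\H{o}s and Hajnal, Folkman proved the following. See \cite{B,Gy} for the history.

\begin{theorem}[Folkman \cite{F}]\label{thm:main}
Every $k$-near-bipartite graph is $(k+2)$-colourable.
\end{theorem}

Equivalently, writing $\chi$ and $\alpha$ for the chromatic and independence numbers, every graph $G$ satisfies
\[
\chi(G)\le 2+\max_{X\subseteq V(G)}\bigl(|X|-2\alpha(G[X])\bigr),
\]
where $X=\varnothing$ is allowed. In \cite[Theorem 1.3]{B} the hypothesis is that every induced subgraph $H$ has a set $Y$ of at most $k$ vertices with $2\alpha(H-Y)\ge |V(H-Y)|$. This implies $2\alpha(H)\ge |V(H)|-k$, which is \eqref{eq:hyp}. So Theorem~\ref{thm:main} gives that statement in full.

\paragraph{Previous proofs.}
As recounted in \cite{B}, Folkman's proof consists of seventeen lemmas, and Tardif asked for a simpler one in 2008. The simplest earlier proof that we know is due to Bonamy, Charbit, Defrain, Joret, Lagoutte, Limouzy, Pastor and Sereni \cite{B}, and it refines Folkman's ideas. It treats a smallest counterexample $G$ in five steps.
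\begin{enumerate}
\item Every $X\subseteq V(G)$ satisfies $\chi(G)\ge\chi(G[X])+\chi(G-X)-1$.
\item $G$ has no induced even cycle, since such a cycle could be folded onto an edge.
\item $G$ has no induced diamond ($K_4$ minus an edge). This is the longest step. It uses two further auxiliary graphs, a recolouring argument, and a theorem of Hajnal \cite{H} on the intersection of all maximum independent sets.
\item $G$ has no triangle, by a recolouring around a maximum clique.
\item A recolouring around a shortest cycle gives a contradiction.
\end{enumerate}

\paragraph{What is new.}
We show that step 2 is the only one of these that is needed. Steps 1, 3, 4 and 5, together with Hajnal's theorem, are replaced by Lemma~\ref{lem:degree}: \emph{every non-empty $k$-near-bipartite graph has a vertex of degree at most $k+1$ or an induced even cycle.} To our knowledge this lemma is new. Its proof is a direct count that does not involve colourings. The resulting proof of Theorem~\ref{thm:main} never recolours a vertex, and it quotes nothing beyond the fact that a non-empty forest has fewer edges than vertices. Section~\ref{sec:cons} records two consequences.

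\paragraph{What is borrowed.}
Lemma~\ref{lem:fold} is the reduction in step 2 of \cite{B}, and we prove it in full. In Lemma~\ref{lem:degree}, choosing a minimal set with few neighbours is a standard device from the theory around Hall's theorem \cite[Chapter 1]{LP}. We also use the observation that two independent sets induce a forest when there is no induced even cycle. Kami\'nski, Medvedev and Milani\v{c} \cite{KMM} used this observation for independent set reconfiguration.

\section{The proof}

For an independent set $T$, let $N(T)$ be the set of vertices with a neighbour in $T$. It is disjoint from $T$. We write $T-t$ for $T\setminus\{t\}$.

\begin{lemma}\label{lem:degree}
Every $k$-near-bipartite graph $G$ with at least one vertex has a vertex of degree at most $k+1$ or an induced even cycle.
\end{lemma}

\begin{proof}
Let $T$ be a smallest non-empty independent set with $|N(T)|\le |T|+k$. Such a set exists, because a maximum independent set $I$ has $|N(I)|\le |V(G)|-|I|\le |I|+k$ by \eqref{eq:hyp}. If $|T|=1$, then its vertex has degree at most $k+1$. Otherwise, minimality gives
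\[
|T|+k\le |N(T-t)|\le |N(T)|\le |T|+k\qquad\text{for every } t\in T.
\]
Hence $|N(T)|=|T|+k$, and $N(T-t)=N(T)$ for every $t\in T$. The latter says that every vertex of $N(T)$ has at least two neighbours in $T$.

Fix $t\in T$. The set $(T-t)\cup N(T)$ has $2|T|+k-1$ vertices. By \eqref{eq:hyp} it contains an independent set $J$ with $2|J|\ge 2|T|-1$, that is, with $|J|\ge |T|$. Put $P=T\setminus J$ and $Q=J\setminus T$. Then $t\in P$, so $|Q|\ge |P|\ge 1$. Every vertex of $Q$ lies in $N(T)$ and so has at least two neighbours in $T$. These neighbours are in $P$, because $J$ is independent. Thus the bipartite graph $G[P\cup Q]$ has at least $2|Q|\ge |P|+|Q|$ edges, and so it contains a cycle. A shortest cycle in it is induced and even.
\end{proof}

Let $C$ be an induced even cycle of $G$, with bipartition $(A,B)$. To \emph{fold} $C$ is to identify all of $A$ into one vertex and all of $B$ into another, merging parallel edges. No loops arise, since $A$ and $B$ are independent in $G$.

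\begin{lemma}\label{lem:fold}
If $G$ is $k$-near-bipartite, then so is the graph $G'$ obtained by folding $C$.
\end{lemma}

\begin{proof}
Let $p=|A|=|B|$. Pick $a\in A$ and $b\in B$, and use them as the names of the two identified vertices. Then $V(G')=V(G)\setminus R$, where $R=V(C)\setminus\{a,b\}$ has $2(p-1)$ vertices.

Let $X\subseteq V(G')$. By \eqref{eq:hyp}, there is a set $I\subseteq X\cup R$, independent in $G$, with
\[
2\bigl(|I|-(p-1)\bigr)\ge |X|-k.
\]
So it suffices to delete at most $p-1$ vertices from $I$ and be left with a subset of $X$ that is independent in $G'$. If $I$ has at most $p-1$ vertices on $C$, delete them. Otherwise $I$ contains every second vertex of $C$, say $I\cap V(C)=A$, and we delete $A-a$. What is left is $I\setminus R\subseteq X$. It is independent in $G'$, because no vertex of $I$ has a neighbour in $A$ in the graph $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
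We use induction on the number of vertices; the graph with no vertices is trivial. Let $G$ be $k$-near-bipartite, and apply Lemma~\ref{lem:degree}.

If $G$ has a vertex $v$ of degree at most $k+1$, colour the $k$-near-bipartite graph $G-v$ with $k+2$ colours by induction. Then give $v$ a colour not used on its neighbours.

Otherwise $G$ has an induced even cycle, with bipartition $(A,B)$. Fold it. The resulting graph has fewer vertices, so it is $(k+2)$-colourable by Lemma~\ref{lem:fold} and induction. Giving each vertex of $A\cup B$ the colour of the vertex into which it was merged yields a proper $(k+2)$-colouring of $G$.
\end{proof}

\section{Two consequences}\label{sec:cons}

\begin{corollary}
Let $G$ be $k$-near-bipartite with no induced even cycle. Then $G$ is $(k+1)$-degenerate, and hence its list chromatic number is at most $k+2$.
\end{corollary}

\begin{proof}
Both hypotheses pass to induced subgraphs. By Lemma~\ref{lem:degree}, every non-empty induced subgraph therefore has a vertex of degree at most $k+1$. Greedy colouring gives the second claim.
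\end{proof}

Both bounds are attained by $K_{k+2}$. The condition on even cycles cannot be dropped, since $K_{n,n}$ is $0$-near-bipartite and has minimum degree $n$.

\begin{corollary}
There is a polynomial-time algorithm that properly colours any input graph $G$ with at most $2+\max_{X\subseteq V(G)}\bigl(|X|-2\alpha(G[X])\bigr)$ colours.
\end{corollary}

\begin{proof}
Chang and Lu \cite{CL} give an $O(n^{11})$-time algorithm that finds an induced even cycle in an $n$-vertex graph or reports that there is none. Run it on $G$, which we may assume has a vertex. If there is such a cycle, fold it, colour the result recursively, and unfold. If there is none, delete a vertex of minimum degree, colour the rest recursively, and give that vertex the least positive integer not used on its neighbours. There are at most $n$ rounds.

Let $k$ be the maximum in the statement; the algorithm does not need to know it. By Lemma~\ref{lem:fold}, every graph encountered is $k$-near-bipartite. By Lemma~\ref{lem:degree}, every deleted vertex has degree at most $k+1$ when it is deleted. So no colour exceeds $k+2$.
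\end{proof}

\end{document}
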